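\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\BC}{\mathbb C}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\CN}{\mathcal N}
\newcommand{\Gg}{\mathfrak g}
\newcommand{\gb}{\mathfrak b}
\newcommand{\vp}{\varphi}
\newcommand{\tT}{\widetilde T}
\newcommand{\tS}{\widetilde S}
\newcommand{\para}[1]{\par\vskip.3cm\noindent{\bf #1}\ }
\newcommand{\stmt}[2]{\par\smallskip(#1) {\it #2}\par\smallskip}

\title[The geometric filtration of an affine Hecke algebra]
{A Degree Argument for the Geometric Filtration of an Affine Hecke Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Through the equivariant K-theory of the Steinberg variety, the closure of
a nilpotent orbit defines a two-sided ideal of an affine Hecke algebra.
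Xi proved that over $\BQ$ these are the ideals defined by two-sided
cells. We prove this, over $\BZ$, by comparing degrees of Laurent
polynomials. Xi's proof relies on Bezrukavnikov's theorem that Lusztig's
bijection between cells and orbits preserves order. Here that theorem is
not used, and comes out as a consequence.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

An affine Hecke algebra $H$ carries two filtrations by two-sided ideals.
One is indexed by two-sided cells, and its terms are spanned by
Kazhdan-Lusztig basis elements $C_w$. The other is indexed by nilpotent
orbits, and comes from the description of $H$ as an equivariant K-group.
Lusztig [L4] matched the two index sets, and Ginzburg [G2] conjectured
that the filtrations agree. Tanisaki and Xi [TX] proved this in type A,
and Xi [X] proved it in all types after tensoring with $\BQ$. Xi's proof
combines the results of [KL2, \S5], the structure theory of the based
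ring in [BO], and the theorem that Lusztig's bijection preserves order
[B1, Theorem 4(b)]. That theorem is deduced from a derived equivalence
between coherent sheaves on the Springer resolution and constructible
sheaves on the affine flag variety. A further equivalence of this kind
gives a categorical form of the conjecture [B2, Theorem 55], through
which the statement over $\BZ$ is also known (see [BKK, 1.2]).

We give a proof, valid over $\BZ$, that needs no such equivalence and
does not use [B1], [B2] or [BO]. Its only deep inputs are those needed to
state the result: the K-theoretic description of $H$, and Lusztig's
theory of cells up to the theorem that defines his bijection. The main
observation is Lemma 2.3. Because of it, a rough bound for the support of
$C_w$ improves itself in a few lines to the exact bound. The rough bound
is again a comparison of degrees, made on the fixed points of a Springer
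fibre.

Several ideas are borrowed. Testing elements against standard modules and
against leading terms of Lusztig's homomorphism comes from [X, 2.4]. The
use of the symmetry $v\mapsto v^{-1}$ imitates the uniqueness proof for
the Kazhdan-Lusztig basis [KL1]. The decomposition in 2.5 goes back to
[DLP] and is applied to this problem in [X, 3.1], and the module $M$ there
appears in [BKK]. The estimate in 2.6 is a form of temperedness (compare
[KL2, \S8]), and 2.8 rests on the familiar positivity of equivariant
multiplicities.

\section{Affine Hecke algebra}

\para{1.1.}
Fix a simply connected simple complex algebraic group $G$, with Weyl group
$W_0$ and weight lattice $X$. Put $W=W_0\ltimes X$ and
$\CA=\BZ[v,v^{-1}]$. The Hecke algebra $H$ of $W$ over $\CA$ has the
standard basis $T_w$, with $(T_s-v^2)(T_s+1)=0$ for simple reflections
$s$. Put
$$\tT_w=v^{-l(w)}T_w,\qquad C_w=v^{-l(w)}\sum_{y\le w}P_{y,w}(v^2)T_y.$$
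The degree bound for the Kazhdan-Lusztig polynomials $P_{y,w}$ gives:

\stmt{a}{The $C_w$ and the $\tT_w$ span the same $\BZ[v^{-1}]$-module.}

Let $\preceq$ be the preorder on $W$ generated by: $u\preceq w$ if $C_u$
occurs in an element of $HC_wH$. Its equivalence classes are the two-sided
cells, which we just call cells. The degree of a Laurent polynomial, with
coefficients in any abelian group, is the highest power of $v$ in it, and
$\deg0=-\infty$.

\para{1.2.}
Let $\CN\subset\Gg$ be the nilpotent cone, $\CB$ the flag variety,
$\Lambda=\{(n,\gb)\in\CN\times\CB\mid n\in\gb\}$, and
$Z=\Lambda\times_\CN\Lambda$. Write $\pi:Z\to\CN$ for the projection and
$\CB_n$ for the fibre of $\Lambda$ over $n$. The group $G\times\BC^*$ acts
on these varieties, $z\in\BC^*$ scaling $\Gg$ by $z^{-2}$. Its
representation ring is $R=R_G[v,v^{-1}]$, where $v$ is the character $z$.
All K-groups are Grothendieck groups of equivariant coherent sheaves; for
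their standard properties see [CG, Chapter 5].

Convolution in $\Lambda\times\Lambda$ makes $K^{G\times\BC^*}(Z)$ an
$R$-algebra. We identify it with $H$ by the theorem of Kazhdan-Lusztig and
Ginzburg ([KL2], [G1]; see [CG], [L5]). As usual, the identification is
normalized so that $C_s$ vanishes over the regular orbit. For dominant
$\lambda\in X$ the element $\tT_\lambda$ is the class of a line bundle
$L_\lambda$ on the diagonal $\Lambda\subset Z$, and
$\tT_{k\lambda}=\tT_\lambda^k$ for $k\ge0$.

\para{1.3.}
By a closed set we mean a closed $G$-stable subset $Y$ of $\CN$. Put
$Z_Y=\pi^{-1}(Y)$, and let $H_Y$ be the image of
$K^{G\times\BC^*}(Z_Y)$ in $H$. It is a two-sided ideal, and
$H_{Y\cup Y'}=H_Y+H_{Y'}$ by d\'evissage.

Lusztig's bijection between nilpotent orbits and cells is recalled in 2.2.
Throughout, the orbits $\CC,\CC'$ correspond to the cells $c,c'$. Let
$W_Y$ be the union of the cells whose orbits lie in $Y$.

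\para{Theorem 1.4.}
{\it The elements $C_w$ with $w\preceq c$ form an $\CA$-basis of
$H_{\bar\CC}$. Moreover, $c\preceq c'$ if and only if
$\CC\subset\bar\CC'$.}

\medskip
Tensoring the first assertion with $\BQ$ gives [X, Theorem 1.5].

\section{Proof of the theorem}

\para{2.1.}
Let $a(c)$ be the value of the $a$-function on $c$, let $D_c$ be the set
of distinguished involutions in $c$, and let $J_c$ be the based ring, with
basis $t_u$ $(u\in c)$ and unit $\sum_{d\in D_c}t_d$. Write
$C_wC_x=\sum_uh_{w,x,u}C_u$. Lusztig's homomorphism of $\CA$-algebras is
$$\vp_c:H\to J_c[v,v^{-1}],\qquad
\vp_c(C_w)=\sum_{d\in D_c,\ u\in c}h_{w,d,u}t_u.$$
The following basic facts are from [L1, L2, L3].

\stmt{a}{There are finitely many cells. If $c'\preceq c$ and $c'\ne c$,
then $a(c')>a(c)$.}

\stmt{b}{$\vp_c(C_w)$ is invariant under $v\mapsto v^{-1}$, and is zero
unless $c\preceq w$. Its degree is at most $a(c)$. Its coefficient of
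$v^{a(c)}$ is $t_w$ if $w\in c$, and $0$ otherwise.}

We also need the following, for $\mathbf J_c=J_c\otimes\BC$.

\stmt{c}{An element of $\mathbf J_c$ that kills all simple modules is
zero.}

{\it Proof.} The Jacobson radical of a $\BC$-algebra of countable
dimension is nil [A]. Let $*$ be the antilinear anti-involution
$t_u\mapsto t_{u^{-1}}$. If $x=\sum x_ut_u$, then the coefficients of the
$t_d$ $(d\in D_c)$ in $x^*x$ add up to $\sum|x_u|^2$ (see [L2, \S1]). So
$x\ne0$ implies $x^*x\ne0$. Repeated squaring shows that $x^*x$ is then
not nilpotent, so $x$ is not in the radical.

\para{2.2.}
Choose an $\mathfrak{sl}_2$-triple $(n,\eta,n^-)$ with $n\in\CC$. Let
$\Gamma\subset G$ be its centralizer and $\gamma:\BC^*\to G$ the
cocharacter with derivative $\eta$. Embed $Q=\Gamma\times\BC^*$ in
$G\times\BC^*$ by $(g,z)\mapsto(g\gamma(z),z)$. It is a Levi factor of the
stabilizer of $n$. Once $n$ is chosen, $\BC^*$ always acts through $Q$.
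Put $F=\CB_n^{\BC^*}$. An element $y\in R$ restricts to
$y|_Q\in R_\Gamma[v,v^{-1}]$.

For semisimple $(s,z)\in Q$, the algebra $H$ acts by convolution on the
complex homology $H_*(\CB_n^{(s,z)})$ of the fixed point set [CG, Chapter
8]. Here $R$ acts by evaluation at $(s,z)$, and $H_Y$ acts by zero if
$n\notin Y$, for reasons of support. The standard module $M(s,z,\rho)$ is
the multiplicity space in this homology of an irreducible representation
$\rho$ of $\pi_0(Z_\Gamma(s))$. Lusztig's bijection is given by the
following result [L4, Theorems 4.2 and 4.8]; see also [BKK, 1.3].

\smallskip
{\it There is a bijection $\CC\leftrightarrow c$, with
$a(c)=\dim\CB_n$, that has the following property. The simple
$\mathbf J_c$-modules $E(s,\rho)$ are indexed by the $\Gamma$-conjugacy
classes of pairs $(s,\rho)$ such that $\rho$ occurs in $H_*(F^s)$. For all
but countably many $z$, the $H$-module obtained from $E(s,\rho)$ through
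$\vp_c$ at $v=z$ is $M(s,z,\rho)$.}
\smallskip

We use it through three consequences.

\stmt{a}{If $\CC\not\subset Y$, then $\vp_c(H_Y)=0$.}

\stmt{b}{For $y\in R$ we have $\deg\vp_c(y)\le\deg y|_Q$.}

\stmt{c}{For dominant $\lambda$, all weights of $\BC^*$ on $L_\lambda|_F$
are $\le0$.}

{\it Proof.} If $h\in H_Y$, then $\vp_c(h)$ kills $E(s,\rho)$ for
infinitely many values of $v$, so all its coefficients do. Now (a) follows
from 2.1(c). Similarly, if $y|_Q=\sum y_iv^i$, the coefficient of $v^i$ in
$\vp_c(y)$ acts on $E(s,\rho)$ by $y_i(s)$. This gives (b).

Let $j$ be the weight of $L_\lambda$ at a point of $F$. For generic $z$,
the class of this point in $H_*(\CB_n^{(1,z)})=H_*(F)$ is an eigenvector
of $\tT_\lambda$ with eigenvalue $z^j$. So $v^j$ is an eigenvalue of
$\vp_c(\tT_\lambda)$ on some $E(1,\rho)\otimes\BC(v)$. All the powers
$\vp_c(\tT_\lambda)^k=\vp_c(\tT_{k\lambda})$ have degree at most $a(c)$,
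by 1.1(a) and 2.1(b). Hence $j\le0$.

\para{Lemma 2.3.}
{\it Let $h=\sum p_wC_w\in H_Y$. If $p_w\in\BZ$ for all $w\in W_Y$, then
$p_w=0$ for all $w\notin W_Y$.}

\smallskip
{\it Proof.} Put $h'=\sum p_w(v^{-1})C_w$. For every cell $c$ outside
$W_Y$ we have $\vp_c(h)=0$ by 2.2(a), and so $\vp_c(h')=0$ by 2.1(b). If
the lemma fails, then one of $h,h'$, say $h$, has a coefficient $p_w$ of
degree $k\ge0$ with $w\notin W_Y$. Choose $w$ so that $k$ is as large as
possible, and let $c$ be its cell. All coefficients of $h$ have degree at
most $k$. By 2.1(b), the coefficient of $v^{k+a(c)}t_w$ in $\vp_c(h)$ is
the leading coefficient of $p_w$. This contradicts $\vp_c(h)=0$.

\para{2.4.}
The rough bound for the support of $C_w$ is the following statement, which
is proved in 2.5--2.7.

\stmt{a}{If a closed set $Y$ contains the orbit of every cell
$c\preceq w$, then $C_w\in H_Y$.}

From it we deduce:

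\stmt{b}{For every closed set $Y$, the $C_w$ with $w\in W_Y$ form an
$\CA$-basis of $H_Y$.}

{\it Proof.} If $H_Y$ contains these $C_w$, then they span it: subtract
from $h\in H_Y$ its terms indexed by $W_Y$, and apply Lemma 2.3. So it is
enough to show that $C_w\in H_{\bar\CC}$ for $w\in c$. We use induction on
$\dim\CC$.

Let $Y$ be the union of the orbits of dimension less than $\dim\CC$. By
induction, (b) holds for $Y$. Since
$a(c)=\dim\CB_n=\dim\CB-\frac12\dim\CC$, statement 2.1(a) allows us to
apply (a) to $\bar\CC\cup Y$. Thus $C_w\in H_{\bar\CC}+H_Y$, which means
that $H_{\bar\CC}$ contains an element
$$C_w+\sum_{u\in W_Y}p_uC_u.$$
The terms of the sum with $u\in W_{\bar\CC}$ lie in $H_{\bar\CC}$ by
induction, so we may delete them. By Lemma 2.3, applied to $\bar\CC$, the
remaining terms of the sum are zero.

\para{2.5.}
Let $S=n+\ker\operatorname{ad}n^-$ be the Slodowy slice and $\tS$ its
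preimage in $\Lambda$. Recall that the action map $G\times S\to\Gg$ is
smooth, that $S\cap\CC=\{n\}$ transversally, and that $\BC^*$ contracts
$S$ to $n$ as $z\to\infty$ (see [CG, 3.7]). So $\tS$ is smooth, its fixed
point set $F$ is smooth and projective, and $\CB_n$ is the set of points
of $\tS$ that have a limit as $z\to0$. Note that
$$K^Q(F\times F)=K^\Gamma(F\times F)[v,v^{-1}],$$
so the elements of this group have degrees.

\stmt{a}{Let $(P,A)$ be $(\tS\times\tS,\CB_n\times\CB_n)$ or
$(\tS\times F,\CB_n\times F)$. Direct image followed by restriction is an
injective map $K^Q(A)\to K^Q(P)\to K^Q(F\times F)$.}

{\it Proof.} Apply [BB] to $P$, grouping the components of $F\times F$ by
the weight of an ample equivariant line bundle. This filters $A$ by closed
$Q$-stable subsets $A_k$ such that $A_k^\circ=A_k-A_{k-1}$ is smooth, and
the limit map $q:A_k^\circ\to P_k$ is an affine space bundle over a union
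$P_k$ of components of $F\times F$. The map $q^*$ is onto on $K^Q$.
Indeed, if $\mathcal E$ is an equivariant vector bundle on $A_k^\circ$,
the highest weight part of $q_*\mathcal E$ pulls back to a subbundle of
$\mathcal E$, and we can use induction on the rank.

Given $\xi\ne0$ in $K^Q(A)$, take the least $k$ such that $\xi$ comes from
a class on $A_k$. By the localization sequence, that class restricts to
$q^*\zeta$ on $A_k^\circ$ with $\zeta\ne0$. By the self-intersection
formula in $P-A_{k-1}$, the image of $\xi$ on $P_k$ is
$\lambda_{-1}(N^*)\zeta$, where $N$ is the normal bundle of $A_k^\circ$
along $P_k$. The weights of $N$ are negative, so $\lambda_{-1}(N^*)$ is
$1$ plus terms in positive powers of $v$. Hence the product is nonzero.

\smallskip
Put $M=K^Q(\CB_n\times F)$, and let $r:M\to K^Q(F\times F)$ be the
injection given by (a). Convolution makes $M$ a left $H$-module (using the
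ambient space $\Lambda\times F$) and a right $K^Q(F\times F)$-module. The
two actions commute, $r$ commutes with the right action, and $y\in R$ acts
as $y|_Q$. Let $\delta\in M$ be the class of the diagonal of $F$. Then
$h\delta$ is the restriction of $h$, with supports, to $\Lambda\times F$.

\stmt{b}{If $h\notin H_Y$, then $h\delta\ne0$ for some orbit
$\CC\not\subset Y$.}

{\it Proof.} Take a minimal closed set $Y'\supset Y$ such that $h$ comes
from a class $\xi$ on $Z_{Y'}$, and an orbit $\CC\not\subset Y$ that is
open in $Y'$. By minimality $\xi$ is nonzero on $Z_\CC=\pi^{-1}(\CC)$.
Restriction to the fibre over $n$ is an isomorphism
$$K^{G\times\BC^*}(Z_\CC)\cong K^Q(\CB_n\times\CB_n)$$
[CG, 5.2.16 and 5.2.18], so $\xi$ gives a nonzero class $\xi_n$ on the
right. The slice $S$ meets $Y'$ only in $n$ and is transversal to $\CC$,
and equivariant sheaves on $Z_\CC$ are flat over $\CC$. Therefore the
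restriction of $h$ to $\Lambda\times\tS$ is $\xi_n$. It follows that
$r(h\delta)$ is the restriction of $\xi_n$ from $\tS\times\tS$ to
$F\times F$, which is nonzero by (a).

\para{2.6.}
Put $\deg m=\deg r(m)$ for $m\in M$.

\stmt{a}{For each $m\in M$, the numbers $\deg(C_wm)$, $w\in W$, are
bounded above.}

{\it Proof.} We first show that a given $h\in H$ raises degrees by a
bounded amount. Let $N$ be the normal bundle of $F$ in $\tS$, and put
$e=\lambda_{-1}(N^*)$. Letting $K^Q(F)$ act through the first factor of
$F\times F$, we have $r(\delta*\zeta)=e\zeta$. Since
$\tS\subset S\times\CB$, the bundle $N$ is a subquotient of the trivial
bundle whose fibre $U$ is the sum of the nonzero weight spaces of
$T_nS\oplus\Gg$. So $f=\lambda_{-1}(U^*)\in R_\Gamma[v,v^{-1}]$ factors as
$f=ee'$ in $K^Q(F)$, and the leading coefficient of $f$ is a unit. As $r$
is injective, $fm=\delta*(e'r(m))$ for every $m\in M$. Hence
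$$f\,r(hm)=r(h\delta)*(e'r(m)),$$
and $\deg(hm)-\deg m$ is bounded above independently of $m$.

Every $w\in W$ lies in $W_0\lambda W_0$ for some dominant $\lambda$. Since
$\tT_{su}=\tT_s^{\pm1}\tT_u$ for simple $s$, and likewise on the right, we
have $\tT_w=b\,\tT_\lambda b'$ with $b,b'$ in a finite subset of $H$
independent of $w$. The element $\tT_\lambda$ acts on $M$ by tensoring
with $L_\lambda$, which does not raise degrees by 2.2(c). So
$\deg(\tT_wm)$ is bounded above, and 1.1(a) gives the result.

\para{2.7.}
Distinct orbits can be told apart by the degree of a central element. Let
$\eta'$ and $Q'$ be attached to $\CC'$ as in 2.2.

\stmt{a}{If $\CC'\ne\CC$, there is $y\in R$ with $\deg(y|_Q-1)<0$ and
$\deg y|_{Q'}<0$.}

{\it Proof.} Conjugate $\eta$ and $\eta'$ into one dominant chamber. They
are distinct, since the neutral element determines the orbit. Replacing
$y$ by $1-y$ exchanges the roles of the orbits, so we may assume
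$(\eta',\eta')\le(\eta,\eta)=k$ for the Killing form. Then
$(\eta,\eta')<k$. Let $V$ be the simple $G$-module with highest weight
$(\eta,\cdot)=\sum_\alpha\alpha(\eta)\alpha$, the sum being over all
roots. The largest eigenvalue of $\eta'$ on $V$ is $(\eta,\eta')$. That of
$\eta$ is $k$, and it is simple because no weight of $V$ is longer than
the highest one. By $\mathfrak{sl}_2$-theory both sets of eigenvalues are
symmetric about $0$, and $n^k$ identifies the $(-k)$-eigenline of $\eta$
with its $k$-eigenline as $\Gamma$-modules. So $y=v^{-2k}[V\otimes V^*]$
has the required properties.

\stmt{b}{If $C_wM\ne0$, then $c\preceq w$.}

{\it Proof.} Fix $m$ with $C_wm\ne0$. Let $c'\preceq w$ be minimal among
the cells containing an element $u$ with $C_um\ne0$. By 2.6(a) we can
choose $u\in c'$ with $\deg(C_um)$ maximal. Suppose that $c'\ne c$. Take
$y$ as in (a), and write $yC_u=\sum_{x\preceq c'}p_xC_x$. By 2.1(b) and
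2.2(b),
$$a(c')+\max_{x\in c'}\deg p_x=\deg\vp_{c'}(yC_u)
\le\deg y|_{Q'}+a(c')<a(c').$$
So $\deg p_x<0$ for $x\in c'$. The other $C_x$ in the sum kill $m$, and
therefore $\deg(yC_um)<\deg(C_um)$. But $y$ acts on $M$ as $y|_Q$, which
has leading term $1$ and so preserves degrees. This contradiction shows
that $c=c'\preceq w$.

\smallskip
Statements (b) and 2.5(b) together give 2.4(a). So 2.4(b) is proved.

\para{2.8.}
It remains to compare the two orders. By 2.4(b), $H_{\bar\CC'}$ is a
two-sided ideal spanned by Kazhdan-Lusztig basis elements, including those
indexed by $c'$. Hence $c\preceq c'$ implies $\CC\subset\bar\CC'$.

Conversely, let $\CC\subset\bar\CC'$ with $\CC\ne\CC'$. Choose
$\xi\in K^{G\times\BC^*}(Z_{\bar\CC'})$ such that $\pi_*\xi$ has nonzero
rank on $\CC'$, for instance the structure sheaf twisted by a sufficiently
ample line bundle from $\CB\times\CB$. Adding a class supported over
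$\bar\CC'-\CC'$ does not change this rank. So by 2.4(b) we may assume that
the image $h$ of $\xi$ in $H$ is a combination of the $C_w$ with
$w\in c'$. By 2.7(b), it is enough to show that $hM\ne0$, where $M$ is
attached to $n\in\CC$.

Let $m\in M$ be the derived pullback of the skyscraper sheaf at $n$ along
$\Lambda\times F\to\Gg$. Forget the action of $\Gamma$, restrict $hm$ to
$\Lambda\times\{\gb\}$ for some $\gb\in F$, and take the Euler
characteristic in $\CA$. By the projection formula, the result is the
derived fibre of $\pi_*\xi$ at $n\in\Gg$. Restriction to $S$ is exact on
$G$-equivariant sheaves, since $G\times S\to\Gg$ is smooth. So by the
Koszul complex this fibre is $\lambda_{-1}(T_n^*S)$ times the Hilbert
series of the virtual graded $\BC[S]$-module $\pi_*\xi|_S$.

The variety $S\cap\bar\CC'$ has pure dimension $k=\dim\CC'-\dim\CC$, and
$S\cap\CC'$ is dense in it. Thus our virtual module has the same nonzero
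multiplicity along every component. The Hilbert series of each component
has a pole of order $k$ at $v=1$, with positive coefficient of
$(1-v)^{-k}$, while smaller supports contribute poles of lower order.
Hence the Hilbert series is nonzero, and $hm\ne0$.

We have shown that $c\preceq c'$ if and only if $\CC\subset\bar\CC'$.
Therefore $W_{\bar\CC}=\{w\mid w\preceq c\}$, and Theorem 1.4 follows from
2.4(b).

\section{Some comments}

\para{3.1.}
The map $K^{G\times\BC^*}(Z_Y)\to H$ is injective for every closed set
$Y$. Indeed, given a nonzero class, take a minimal closed subset of $Y$
from which it comes, and an orbit open in that subset. The proof of 2.5(b)
shows that the image of the class does not kill $\delta$. With 2.4(b) it
follows that $K^{G\times\BC^*}(Z_\CC)$ is a free $\CA$-module, with basis
the restrictions of the $C_w$, $w\in c$. These are the assertions about
$K_0$ anticipated in [X, 3.1]. The argument does not address the vanishing
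of $K_1$ proposed there.

\para{3.2.}
The proof takes place entirely in Grothendieck groups. It bounds the
support of the class $C_w$ without constructing a complex of sheaves that
represents it. For that finer information one still needs [B2].

\begin{thebibliography}{BKK}

\bibitem[A]{A} Amitsur, S. A.: Algebras over infinite fields, Proc. Amer.
Math. Soc. \textbf{7} (1956), 35--48.

\bibitem[B1]{B1} Bezrukavnikov, R.: Perverse sheaves on affine flags and
nilpotent cone of the Langlands dual group, Israel J. Math. \textbf{170}
(2009), 185--206.

\bibitem[B2]{B2} Bezrukavnikov, R.: On two geometric realizations of an
affine Hecke algebra, Publ. Math. IH\'ES \textbf{123} (2016), 1--67;
arXiv:1209.0403.

\bibitem[BB]{BB} Bia{\l}ynicki-Birula, A.: Some theorems on actions of
algebraic groups, Ann. of Math. \textbf{98} (1973), 480--497.

\bibitem[BKK]{BKK} Bezrukavnikov, R., Karpov, I., Krylov, V.: A geometric
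realization of the asymptotic affine Hecke algebra, arXiv:2312.10582.

\bibitem[BO]{BO} Bezrukavnikov, R., Ostrik, V.: On tensor categories
attached to cells in affine Weyl groups, II, Adv. Stud. Pure Math.
\textbf{40} (2004), 101--119.

\bibitem[CG]{CG} Chriss, N., Ginzburg, V.: Representation theory and
complex geometry, Birkh\"auser, Boston, 1997.

\bibitem[DLP]{DLP} De Concini, C., Lusztig, G., Procesi, C.: Homology of
the zero-set of a nilpotent vector field on a flag manifold, J. Amer.
Math. Soc. \textbf{1} (1988), 15--34.

\bibitem[G1]{G1} Ginzburg, V.: Lagrangian construction of representations
of Hecke algebras, Adv. Math. \textbf{63} (1987), 100--112.

\bibitem[G2]{G2} Ginzburg, V.: Geometrical aspects of representation
theory, Proc. ICM (Berkeley, 1986), Amer. Math. Soc., 1987, 840--848.

\bibitem[KL1]{KL1} Kazhdan, D., Lusztig, G.: Representations of Coxeter
groups and Hecke algebras, Invent. Math. \textbf{53} (1979), 165--184.

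\bibitem[KL2]{KL2} Kazhdan, D., Lusztig, G.: Proof of the
Deligne-Langlands conjecture for Hecke algebras, Invent. Math.
\textbf{87} (1987), 153--215.

\bibitem[L1]{L1} Lusztig, G.: Cells in affine Weyl groups, Adv. Stud.
Pure Math. \textbf{6} (1985), 255--287.

\bibitem[L2]{L2} Lusztig, G.: Cells in affine Weyl groups, II, J. Algebra
\textbf{109} (1987), 536--548.

\bibitem[L3]{L3} Lusztig, G.: Cells in affine Weyl groups, III, J. Fac.
Sci. Univ. Tokyo Sect. IA Math. \textbf{34} (1987), 223--243.

\bibitem[L4]{L4} Lusztig, G.: Cells in affine Weyl groups, IV, J. Fac.
Sci. Univ. Tokyo Sect. IA Math. \textbf{36} (1989), 297--328.

\bibitem[L5]{L5} Lusztig, G.: Bases in equivariant $K$-theory, Represent.
Theory \textbf{2} (1998), 298--369.

\bibitem[TX]{TX} Tanisaki, T., Xi, N.: Kazhdan-Lusztig basis and a
geometric filtration of an affine Hecke algebra, Nagoya Math. J.
\textbf{182} (2006), 285--311.

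\bibitem[X]{X} Xi, N.: Kazhdan-Lusztig basis and a geometric filtration
of an affine Hecke algebra, II, J. Eur. Math. Soc. \textbf{13} (2011),
207--217. Numbering as in arXiv:0801.0472.

\end{thebibliography}

\end{document}
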